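# Symplectic Volume and Entanglement of Non-Gaussian States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Metaplectic operator creates the same entanglement entropy from an arbitrary state as from the vacuum, up to an error bounded by a logarithmic moment of the state. The bound is uniform over the symplectic group (Theorem 1.1).

For a quadratic Hamiltonian, the entanglement entropy is therefore the logarithm of a classical volume plus a bounded term. For constant coefficients it equals $\lambda t+m\log t+O(1)$, which proves the conjecture of Hackl, Bianchi, Modak and Rigol (Theorem 1.2).

A local form of the bound gives an area law for the excited eigenstates of disordered oscillator lattices, in the whole regime of localized excitations and in every dimension (Theorem 1.3). This solves a problem posed by Abdul-Rahman, Sims and Stolz.

## 1. Introduction of the Main Results

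The subject of this paper is the entanglement of non-Gaussian states in systems with a quadratic quantum Hamiltonian. Let $Z=(X,P)$ be the column of position and momentum operators on $L^2(\mathbb R^n)$, with $P=-i\nabla$. We consider
$$
i\partial_t\psi=H(t)\psi,\qquad H(t)=\tfrac12\langle Z,K(t)Z\rangle+\langle\ell(t),Z\rangle ,\tag{1.1}
$$
where the real symmetric matrix $K(t)$ and the vector $\ell(t)\in\mathbb R^{2n}$ are continuous in $t$. The classical linear flow $\mathbb A(t)\in{\rm Sp}(n,\mathbb R)$ is defined by
$$
\mathbb A'=\mathbb JK(t)\mathbb A,\qquad \mathbb A(0)=I_{2n},\qquad \mathbb J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.\tag{1.2}
$$

Divide the $n$ modes into two nonempty sets $A$ and $B$. For a state $\varrho$, write
$$
S(\varrho)=-{\rm Tr}\,\varrho\log\varrho,\qquad S_A(\varrho)=S({\rm Tr}_B\,\varrho).
$$
For a unit vector $\psi$, the number $S_A(\psi)=S_B(\psi)$ is its *entanglement entropy*.

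If $\psi$ is Gaussian, this entropy is an explicit function of the covariance matrix. For other states the covariance gives only an upper bound. This is the common obstacle in the two problems treated below.

### 1.1. Entanglement under the Metaplectic representation

Our starting point is an estimate of Liang–Luo–Zhao [LLZ, Proposition 3.2] for the Metaplectic representation $\mathcal M$. For $s>0$ and $u\ne0$ in the Sobolev space $\mathcal H^s$ of the harmonic oscillator,
$$
\|\mathcal M(\mathbb A)u\|_{\mathcal H^s}\simeq_u\|\mathbb A\|^s,\qquad \mathbb A\in{\rm Sp}(n,\mathbb R).\tag{1.3}
$$
The constants depend on $u$ but are uniform over the non-compact group. The growth of Sobolev norms is thereby reduced to a question about matrices. Liang–Zhao [LZ] later used (1.3) to treat non-reducible equations. We carry this idea over from norms to entropy.

Let $\Omega$ be the vacuum and $\mathcal N_k=\frac12(X_k^2+P_k^2-1)$. Define the *logarithmic moment*
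$$
L(\varrho)=\sum_{k=1}^n{\rm Tr}\,\varrho\log(2+\mathcal N_k).
$$
It is finite for every state of finite energy, and for every unit vector in some $\mathcal H^s$ with $s>0$.

**Theorem 1.1 (Uniform bounds of entanglement entropy).** *Let $\varrho$ be a state with $L(\varrho)<\infty$, and let $c=2L(\varrho)+n/2$. For every $\mathbb A\in{\rm Sp}(n,\mathbb R)$ and every $A$, the state $\varrho'=\mathcal M(\mathbb A)\varrho\mathcal M(\mathbb A)^*$ satisfies*
$$
S_A(\mathcal M(\mathbb A)\Omega)-c\ \le\ S_A(\varrho')-S(\varrho')\ \le\ S_A(\varrho')\ \le\ S_A(\mathcal M(\mathbb A)\Omega)+c .
$$
*In particular, $|S_A(\mathcal M(\mathbb A)\psi)-S_A(\mathcal M(\mathbb A)\Omega)|\le 2L(\psi)+n/2$ for unit vectors $\psi$.*

### 1.2. Growth rates of entanglement entropy

The role of $\|\mathbb A\|$ in (1.3) is now played by the volume
$$
{\rm Vol}_A(\mathbb A)=\det\big(\Pi_A\mathbb A\mathbb A^T\Pi_A^T\big)^{1/2},
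$$
where $\Pi_A:\mathbb R^{2n}\to\mathbb R^{2|A|}$ selects the coordinates of the modes in $A$.

For Gaussian initial states, Bianchi–Hackl–Yokomizo [BHY] related the entropy to this volume and deduced linear growth for unstable Hamiltonians. For constant $K$, Hackl–Bianchi–Modak–Rigol [HBMR] refined this to
$$
S_A(\psi(t))=\lambda_At+m_A\log t+O(1).\tag{1.4}
$$
The integer $m_A$ is produced by the Jordan blocks of $\mathbb JK$. On numerical evidence, they conjectured that the Gaussian asymptotics hold for every initial state.

De Palma–Trevisan [DT] proved linear growth for non-Gaussian states under a special class of Hamiltonians. De Palma–Hackl [DH] then obtained $\lambda_At+o(t)$ for all pure states of finite energy, and for the squashed entanglement of mixed states. They also showed that their method cannot yield the logarithmic term [DH, Section 3]. To our knowledge that term has remained open, even when $\lambda_A=0$ and it is the leading one.

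**Theorem 1.2 (Growth rates of entanglement entropy).** *Let $\psi(t)$ solve Eq. (1.1), with $\|\psi(0)\|=1$ and $L(\psi(0))<\infty$.*

*(i) For all $t\in\mathbb R$,*
$$
\big|S_A(\psi(t))-\log{\rm Vol}_A(\mathbb A(t))\big|\le 2L(\psi(0))+n .
$$

*(ii) If $K$ is constant, then (1.4) holds for $t\ge1$. The number $\lambda_A\ge0$ and the integer $m_A\ge0$ depend only on $K$ and $A$.*

*(iii) Both statements remain true for a mixed initial state of finite logarithmic moment, with $S_A$ replaced by any quantity lying between $S_A-S$ and $S_A$.*

**Remark 1.** Half the mutual information and the squashed entanglement [CW] are covered by (iii). Part (i) needs neither reducibility nor the existence of Lyapunov exponents.

**Remark 2.** The conjecture is false without a condition on the initial state. In Appendix A, the entropy becomes infinite in finite time for a product state with a finite moment of $\log^a(2+\mathcal N_k)$ for every $a<1$. The power of the logarithm in $L$ is therefore optimal.

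### 1.3. Area law for excited states

Let $\Lambda\subset\mathbb Z^d$ be a finite box, equipped with the $\ell^1$-distance. Consider the oscillator lattice
$$
H_\Lambda=\sum_{x\in\Lambda}P_x^2+\langle X,hX\rangle,\qquad h=-\Delta_\Lambda+\kappa .
$$
Here $-\Delta_\Lambda\ge0$ is the graph Laplacian. The spring constants $\kappa_x$ are i.i.d., with a bounded density supported in $[0,\kappa_{\max}]$.

Almost surely, $h$ has simple eigenvalues $\gamma_k^2>0$, with real orthonormal eigenvectors $v_k$. The eigenstates $\psi_\alpha$ of $H_\Lambda$ are labelled by the occupation numbers $\alpha=(\alpha_k)$ of the normal modes, and have energies $E_\alpha=\sum_k\gamma_k(2\alpha_k+1)$. Only the ground state $\psi_0$ is Gaussian.

Let $I$ be an interval on which $h$ is localized, in the sense that for all boxes $\Lambda$,
$$
\mathbb E\,q_I(x,y)\le C_1e^{-\eta|x-y|},\qquad q_I(x,y):=\sum_{k:\ \gamma_k^2\in I}|v_k(x)v_k(y)| ,\tag{1.5}
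$$
with some $\eta>0$. This is known in the following cases; see [AW], [NSS1, Appendix A], and Section 2.1 of [ASS1] and of [ASS2].

- In every dimension and at every disorder, it holds on some interval $I=[0,E_*]$ with $E_*>0$.
- If $d=1$, or if the disorder is large, it holds with $I=[0,\infty)$.

Following [ASS2], the *regime of localized excitations* is the set $\mathcal I$ of all $\alpha$ such that $\alpha_k=0$ whenever $\gamma_k^2\notin I$.

For $A\subset\Lambda$, let $\partial A$ be the set of sites of $A$ having a neighbour in $B=\Lambda\setminus A$. An *area law* is a bound of order $|\partial A|$ on the entanglement.

Area laws were proved for the ground state and thermal states by Nachtergaele–Sims–Stolz [NSS2] (see also [BSW]), and for certain mixtures of eigenstates by Abdul-Rahman [A]. The area law in the regime of localized excitations is stated as an open problem in the introduction of [ASS2]. The only result we know for individual excited eigenstates is [ASS3, Theorem 2.5]. It treats a single excitation, $\|\alpha\|_1=1$, and gives a bound $C|\partial A|+4\log|A|$.

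**Theorem 1.3 (Area law for excited eigenstates).** *Assume (1.5). There is a constant $C$, depending only on $d$, $C_1$, $\eta$ and the law of $\kappa_x$, such that the following hold for every box $\Lambda$ and every $A\subset\Lambda$.*

*(i) For every integer $N\ge0$,*
$$
\mathbb E\Big(\max_{\alpha\in\mathcal I,\ \|\alpha\|_\infty\le N}S_A(\psi_\alpha)\Big)\le C\,|\partial A|\,\log^{d+1}(N+2).
$$

*(ii) For $T>0$, let $p_T$ be the probability on $\mathcal I$ proportional to $e^{-E_\alpha/T}$. Then*
$$
\mathbb E\Big(\sum_{\alpha\in\mathcal I}p_T(\alpha)S_A(\psi_\alpha)\Big)\le C\,|\partial A|\,\log^{d+1}(T+2).
$$

**Remark 3.** The total number of excitations is unrestricted, so states of positive energy density are included. For $d=1$ or large disorder, $\mathcal I$ labels all eigenstates of $H_\Lambda$. The restriction to eigenstates cannot be dropped, since in that case they span the whole Hilbert space.

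**Remark 4.** Some dependence on $N$ is unavoidable, because a single mode with $N$ quanta already has entropy $\frac12\log N+O(1)$ (Appendix A). We do not claim that the exponent $d+1$ is optimal.

**Remark 5.** Theorem 1.3 concerns the von Neumann entropy, whereas [ASS3] also treats Rényi entropies of order at least $1/2$. For a single excitation, Appendix B removes the term $4\log|A|$ from those bounds as well.

### 1.4. Strategy of proof

In [LLZ], estimate (1.3) is proved by factoring $\mathbb A$ into elementary symplectic matrices and a diagonal one. Such factors mix $A$ with $B$ and change the entropy, so we use a different mechanism.

The Schrödinger representation $W$ acts by product unitaries, and it is normalized by $\mathcal M(\mathbb A)$. Moreover, a single state $\Phi(\varrho)$ can be reached by random displacements both from $\varrho$ and from $\Omega$:
$$
\varrho\ \xrightarrow{\ \text{Gaussian displacements}\ }\ \Phi(\varrho)\ \xleftarrow{\ \text{displacements with the Husimi law of }\varrho\ }\ \Omega .
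$$
The proofs then take three steps.

1. The diagram survives conjugation by $\mathcal M(\mathbb A)$. Along each arrow, $S_A$ increases by an amount between $0$ and $S(\Phi(\varrho))$, and this bound does not involve $\mathbb A$. Theorem 1.1 follows.
2. As in [LLZ], the growth problem is then settled by a normal form of the classical flow.
3. If the diagram is used for one mode only, the increase is small whenever that mode lies almost entirely on one side of the cut. Exciting the normal modes one at a time gives Theorem 1.3.

The identity behind the diagram is a case of the associativity of Werner's phase-space convolutions [W]. Random displacements are a standard tool for bounding the entanglement of Gaussian states; see for instance [WGKWC].

### 1.5. Index of notations

1. A unit vector $\psi$ is identified with the state $|\psi\rangle\langle\psi|$.
2. The Hermite functions are $\varphi_m$, $m\ge0$. For any number of modes, $\Omega$ is the tensor product of copies of $\varphi_0$.
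3. We set $g(x)=(x+1)\log(x+1)-x\log x$ and $F(\tau)=\log(1+\tau^{2/3})$. The function $F$ is increasing and concave, with $F(0)=0$.
4. The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. In Section 5, the constants depend only on the parameters listed in Theorem 1.3.

### 1.6. Description of the rest of the paper

Section 2 collects standard facts. Section 3 contains the global and local entropy bounds, including Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 4 and 5. Appendix A discusses the hypotheses, and Appendix B treats Rényi entropies.

## 2. Preliminaries

We refer to [F] for the two representations, and to [H] for entropy and Gaussian states.

### 2.1. Entropy

The relative entropy $D(\tau\|\sigma)$ is non-negative and does not increase under partial traces [Li]. For a measurable family of states $\tau_z$ and a probability $\nu$, the average $\bar\tau=\int\tau_z\,d\nu$ satisfies
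$$
S(\bar\tau)=\int S(\tau_z)\,d\nu+\int D(\tau_z\|\bar\tau)\,d\nu\qquad\text{in }[0,\infty].\tag{2.1}
$$
This follows by integrating $S(\tau_z)+D(\tau_z\|\bar\tau)=-{\rm Tr}\,\tau_z\log\bar\tau$. The last term of (2.1) is the Holevo quantity of the family.

### 2.2. Schrödinger representation

For $z=(q,p)\in\mathbb R^{2n}$, let $W(z)=e^{i(\langle p,X\rangle-\langle q,P\rangle)}$. Then $W(z)W(z')$ equals $W(z+z')$ up to a phase. Each $W(z)$ is the tensor product of a unitary on $A$ and a unitary on $B$. For every unit vector $u$,
$$
(2\pi)^{-n}\int|W(z)u\rangle\langle W(z)u|\,dz={\rm Id}.\tag{2.2}
$$

The coherent states are $\Omega_z=W(z)\Omega$. The *Husimi function* $Q_\varrho(z)=(2\pi)^{-n}\langle\Omega_z,\varrho\,\Omega_z\rangle$ is a probability density, and $Q_\Omega$ is the standard Gaussian density. With $\chi_\varrho(\zeta)={\rm Tr}\,\varrho\,e^{i\langle\zeta,Z\rangle}$, we have
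$$
\chi_{W(z)\varrho W(z)^*}=e^{i\langle\zeta,z\rangle}\chi_\varrho,\qquad \chi_\Omega=e^{-|\zeta|^2/4},\qquad \int e^{i\langle\zeta,z\rangle}Q_\varrho\,dz=e^{-|\zeta|^2/4}\chi_\varrho .\tag{2.3}
$$
For one mode,
$$
\int|z|^2Q_{\varphi_m}\,dz=2(m+1).\tag{2.4}
$$

### 2.3. Metaplectic representation

The unitary $\mathcal M(\mathbb A)$ is determined up to a phase by $\mathcal M(\mathbb A)^*Z\mathcal M(\mathbb A)=\mathbb AZ$. It satisfies
$$
\mathcal M(\mathbb A)W(z)=W(\mathbb Az)\mathcal M(\mathbb A).\tag{2.5}
$$
The propagator of Eq. (1.1) has the form
$$
e^{i\theta(t)}W(v(t))\mathcal M(\mathbb A(t))\tag{2.6}
$$
for some $\theta(t)\in\mathbb R$ and $v(t)\in\mathbb R^{2n}$.

Let $\nu_1,\dots,\nu_{|A|}\ge1$ be the symplectic eigenvalues of $\Pi_A\mathbb A\mathbb A^T\Pi_A^T$. Then
$$
S_A(\mathcal M(\mathbb A)\Omega)=\sum_jg\Big(\frac{\nu_j-1}2\Big),\qquad {\rm Vol}_A(\mathbb A)=\prod_j\nu_j\ge 1 .\tag{2.7}
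$$
Since $0\le g(\frac{\nu-1}2)-\log\nu\le\log\frac e2$ for $\nu\ge1$, we have, as in [BHY],
$$
0\le S_A(\mathcal M(\mathbb A)\Omega)-\log{\rm Vol}_A(\mathbb A)\le|A|\log\tfrac e2 .\tag{2.8}
$$

## 3. Bounds of entropy under the representations

### 3.1. Global bounds – Proof of Theorem 1.1

A *displacement average* of a state $\tau$ is a state $\tau^\nu=\int W(z)\tau W(z)^*\,d\nu(z)$, where $\nu$ is a probability on $\mathbb R^{2n}$.

**Lemma 3.1.** *If $S(\tau)<\infty$, then*
$$
S_A(\tau)\le S_A(\tau^\nu)\le S_A(\tau)+S(\tau^\nu)-S(\tau).
$$

*Proof.* Let $\tau_z=W(z)\tau W(z)^*$. Since $W(z)$ is a product unitary, $S_A(\tau_z)=S_A(\tau)$ and $S(\tau_z)=S(\tau)$. Applying (2.1) to the reduced states and to the full states gives
$$
S_A(\tau^\nu)=S_A(\tau)+\int D({\rm Tr}_B\tau_z\|{\rm Tr}_B\tau^\nu)\,d\nu,\qquad S(\tau^\nu)=S(\tau)+\int D(\tau_z\|\tau^\nu)\,d\nu .
$$
The first integrand is non-negative and is bounded by the second. ∎

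**Lemma 3.2.** *For a state $\varrho$ of $r$ modes,*
$$
\Phi(\varrho):=\int Q_\varrho(z)\,|\Omega_z\rangle\langle\Omega_z|\,dz=\int Q_\Omega(z)\,W(z)\varrho W(z)^*\,dz .\tag{3.1}
$$
*The entropy $\Sigma(\varrho):=S(\Phi(\varrho))$ satisfies*
$$
S(\varrho)\le\Sigma(\varrho)\le2L(\varrho)+r/2 .\tag{3.2}
$$

*Proof.* By (2.3), both integrals in (3.1) have the characteristic function $e^{-|\zeta|^2/2}\chi_\varrho(\zeta)$, so they coincide. The first inequality in (3.2) follows from (2.1) and the second integral.

For the other inequality, let $z$ have density $Q_\varrho$, and put $w_k=(q_k^2+p_k^2)/2$. In the state $\Omega_z$, the law of $\mathcal N_k$ is Poisson with mean $w_k$. The law of $w_k$ is in turn a mixture of the Gamma densities $w^me^{-w}/m!$, of mean $m+1$, where $m$ is distributed as $\mathcal N_k$ in $\varrho$. Two applications of Jensen's inequality give
$$
{\rm Tr}\,\Phi(\varrho)\log(1+\mathcal N_k)\le\int Q_\varrho\log(1+w_k)\,dz\le{\rm Tr}\,\varrho\log(2+\mathcal N_k).
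$$
The relative entropy of $\Phi(\varrho)$ with respect to the state $\bigotimes_k6\pi^{-2}(1+\mathcal N_k)^{-2}$ is non-negative. Hence $\Sigma(\varrho)\le2L(\varrho)+r\log(\pi^2/6)$, and $\log(\pi^2/6)<1/2$. ∎

Now choose $r$ of the $n$ modes, unrelated to the partition $A,B$. Let $\varrho$ be a state of these modes, and let $\xi$ be a unit vector of the remaining ones. For $\mathbb A\in{\rm Sp}(n,\mathbb R)$, set
$$
\varrho'=\mathcal M(\mathbb A)(\varrho\otimes\xi)\mathcal M(\mathbb A)^*,\qquad \Omega'=\mathcal M(\mathbb A)(\Omega\otimes\xi),\qquad \sigma=\mathcal M(\mathbb A)(\Phi(\varrho)\otimes\xi)\mathcal M(\mathbb A)^* .
$$
Let $\iota:\mathbb R^{2r}\to\mathbb R^{2n}$ be the restriction of $\mathbb A$ to the coordinates of the chosen modes. By (2.5) and (3.1),
$$
\sigma=\int Q_\varrho(z)\,|W(\iota z)\Omega'\rangle\langle W(\iota z)\Omega'|\,dz=\int Q_\Omega(z)\,W(\iota z)\varrho'W(\iota z)^*\,dz .\tag{3.3}
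$$

**Proposition 3.3.** *If $\Sigma(\varrho)<\infty$, then*
$$
S_A(\varrho')\le S_A(\Omega')+\Sigma(\varrho),\qquad S_A(\Omega')\le S_A(\varrho')-S(\varrho')+\Sigma(\varrho).
$$

*Proof.* By (3.3), $\sigma$ is a displacement average of both $\Omega'$ and $\varrho'$. Its entropy is $\Sigma(\varrho)$, whatever $\mathbb A$ may be. Lemma 3.1 therefore gives
$$
S_A(\Omega')\le S_A(\sigma)\le S_A(\Omega')+\Sigma(\varrho),
$$
$$
S_A(\varrho')\le S_A(\sigma)\le S_A(\varrho')+\Sigma(\varrho)-S(\varrho').
$$
Combine the left side of each line with the right side of the other. ∎

Theorem 1.1 is the case $r=n$ of this proposition, together with (3.2).

### 3.2. Local bounds

Proposition 3.3 allows an error of order one for each mode. On a lattice, we need the error to be small for modes far from the cut.

**Lemma 3.4.** *Let $(\Xi_z)_{z\in\mathbb R^2}$ be a continuous family of unit vectors with ${\rm dist}(\Xi_z,\mathbb C\,\Xi_{z'})\le b|z-z'|$. Let $\nu$ be a probability on $\mathbb R^2$ with $\int|z|^2d\nu\le s^2$. Then*
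$$
S\Big(\int|\Xi_z\rangle\langle\Xi_z|\,d\nu\Big)\le85\,F(bs).
$$

*Proof.* Put $\tau=bs$. If $\tau=0$ the average is pure, so assume $\tau>0$. Let $\mu_0\ge\mu_1\ge\cdots$ be the eigenvalues of the average.

For an odd integer $p\ge1$ and $\delta>0$, take the square grid of $p^2$ points with spacing $\delta$, centred at $0$. Let $\Pi$ be the projection onto the span of the corresponding vectors $\Xi_z$. Every $z$ with $|z|\le p\delta/2$ lies within $\delta/\sqrt2$ of the grid. Ky Fan's principle and Chebyshev's inequality give
$$
\sum_{j\ge p^2}\mu_j\le\int\|(1-\Pi)\Xi_z\|^2d\nu\le\frac{b^2\delta^2}2+\frac{4s^2}{p^2\delta^2}.
$$
The minimum over $\delta$ is $2\sqrt2\,\tau/p$.

Given $t>0$, let $p$ be the largest odd integer with $p^2\le\lceil t\rceil$. Then $t\le(p+2)^2\le9p^2$, so
$$
\sum_{j\ge t}\mu_j\le9\tau\,t^{-1/2}.\tag{3.4}
$$

For $a>0$, the numbers $\pi_j=a/((a+j)(a+j+1))$, $j\ge0$, sum to one. They satisfy
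$$
-\log\pi_j\le\log(1+a)+2\log(1+j/a).
$$
By Gibbs' inequality and (3.4),
$$
-\sum_j\mu_j\log\mu_j\le\log(1+a)+2\int_0^\infty\frac{9\tau\,t^{-1/2}}{a+t}\,dt=\log(1+a)+\frac{18\pi\tau}{\sqrt a}.
$$
Choose $a=\tau^{2/3}+\tau^2$. Then $\log(1+a)\le3F(\tau)$, and $\tau/\sqrt a\le\min(1,\tau^{2/3})\le F(\tau)/\log2$. Finally, $3+18\pi/\log2<85$. ∎

We return to (3.3), now with $r=1$ and $\varrho=\varphi_m$. Write $\Psi=\mathcal M(\mathbb A)(\varphi_m\otimes\xi)$, and factor
$$
W(\iota z)=e^{i\mathcal L_A(z)}e^{i\mathcal L_B(z)},\qquad z\in\mathbb R^2 .
$$
Here $\mathcal L_Y(z)$ is linear in $z$, and is a linear combination of the positions and momenta of the modes in $Y$.

**Proposition 3.5.** *Let $Y$ be either $A$ or $B$. Suppose that $S_A(\Omega')<\infty$ and that*
$$
\|\mathcal L_Y(z)\Psi\|\le b|z|,\qquad \|\mathcal L_Y(z)\Omega'\|\le b|z|,\qquad z\in\mathbb R^2 .
$$
*Then*
$$
|S_A(\Psi)-S_A(\Omega')|\le85\,F\big(b\sqrt{2(m+1)}\big).
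$$

*Proof.* Both vectors are pure states, so we may work with $S_Y$ in place of $S_A$. By Lemma 3.1 and the second formula in (3.3), $S_Y(\Psi)\le S_Y(\sigma)$.

By the first formula in (3.3), $\sigma$ has the same reduced state on $Y$ as
$$
\tilde\sigma=\int Q_{\varphi_m}(z)\,|\Xi_z\rangle\langle\Xi_z|\,dz,\qquad \Xi_z=e^{i\mathcal L_Y(z)}\Omega' .
$$
This is again a displacement average of the pure state $\Omega'$. Hence Lemma 3.1 gives
$$
S_Y(\Psi)\le S_Y(\tilde\sigma)\le S_Y(\Omega')+S(\tilde\sigma).
$$
The group law of $W$ and the spectral theorem show that
$$
{\rm dist}(\Xi_z,\mathbb C\,\Xi_{z'})\le\big\|(e^{i\mathcal L_Y(z-z')}-1)\Omega'\big\|\le b|z-z'| .
$$
By Lemma 3.4 and (2.4), $S(\tilde\sigma)\le85F(b\sqrt{2(m+1)})$.

For the reverse inequality, exchange $\Psi$ with $\Omega'$ and $Q_{\varphi_m}$ with $Q_\Omega$. The second moment is then $2\le2(m+1)$. ∎

## 4. Growth rate of entanglement entropy – Proof of Theorem 1.2

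In (2.6), the factor $e^{i\theta}W(v)$ changes neither $S_A$ nor $S$. Theorem 1.1 and (2.8) therefore give (i), for pure and for mixed states, because $n/2+|A|\log(e/2)\le n$. It remains to evaluate the volume when $K$ is constant.

Let $e_1,\dots,e_{2n}$ be the canonical basis of $\mathbb R^{2n}$, and let $\omega_A=\bigwedge_{j\in A}(e_j\wedge e_{n+j})$. Let $\mathcal B$ be the generator of the group induced by $(e^{t\mathbb JK})^T$ on $\bigwedge^{2|A|}\mathbb C^{2n}$. Since ${\rm Vol}_A^2$ is a Gram determinant,
$$
{\rm Vol}_A(e^{t\mathbb JK})=\|e^{t\mathcal B}\omega_A\| .
$$

Decompose $\omega_A=\sum_\mu\omega_\mu$ into nonzero generalized eigenvectors of $\mathcal B$ with distinct eigenvalues $\mu$. Let $m_\mu$ be the largest integer with $(\mathcal B-\mu)^{m_\mu}\omega_\mu\ne0$. Then $e^{t(\mathcal B-\mu)}\omega_\mu$ is a vector polynomial of degree $m_\mu$ that never vanishes. The generalized eigenspaces are invariant and form a direct sum, so for $t\ge1$,
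$$
\|e^{t\mathcal B}\omega_A\|\simeq\sum_\mu\|e^{t\mathcal B}\omega_\mu\|\simeq\sum_\mu e^{t\,{\rm Re}\,\mu}\,t^{m_\mu}.
$$

Let $(\lambda_A,m_A)$ be the lexicographically largest of the pairs $({\rm Re}\,\mu,m_\mu)$. Then
$$
\log{\rm Vol}_A(e^{t\mathbb JK})=\lambda_At+m_A\log t+O(1),
$$
and $\lambda_A\ge0$ by (2.7). This proves (ii) and completes (iii). ∎

## 5. Area law for excited states – Proof of Theorem 1.3

We may assume that $A$ and $B$ are both nonempty. Let $V$ be the orthogonal matrix with columns $v_k$, and let $\Gamma={\rm diag}(\gamma_k)$. Then
$$
\psi_\alpha=\mathcal M(\mathbb A)\bigotimes_k\varphi_{\alpha_k},\qquad \mathbb A=\begin{pmatrix}V\Gamma^{-1/2}&0\\0&V\Gamma^{1/2}\end{pmatrix}.\tag{5.1}
$$
All the entropies $S_A(\psi_\alpha)$ are finite, by Theorem 1.1.

For $y\in\Lambda$, let $O_y$ be the one of $A,B$ that does not contain $y$, and let $r_y={\rm dist}(y,O_y)$. A shortest path from $y$ to $O_y$ stays in the box and meets $\partial A$. Hence, for every non-increasing function $f\ge0$,
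$$
\sum_{y\in\Lambda}f(r_y)\le|\partial A|\sum_{z\in\mathbb Z^d}f(|z|).\tag{5.2}
$$
Also, $h\ge\kappa$ and $\|h\|\le4d+\kappa_{\max}$. Therefore
$$
\gamma_k\lesssim1,\qquad \sum_k\gamma_k^{-2}v_k(x)^2=h^{-1}(x,x)\le\kappa_x^{-1}.\tag{5.3}
$$

### 5.1. Comparison with the ground state

Define the local second moments
$$
e_\alpha(x)=\|X_x\psi_\alpha\|^2+\|P_x\psi_\alpha\|^2=\sum_k\big(\alpha_k+\tfrac12\big)\big(\gamma_k+\gamma_k^{-1}\big)v_k(x)^2 .\tag{5.4}
$$
The next estimate is deterministic.

**Proposition 5.1.** *For every $\alpha\in\mathcal I$,*
$$
|S_A(\psi_\alpha)-S_A(\psi_0)|\le85\sum_{y\in\Lambda}F\Big(2\sum_{x\in O_y}q_I(x,y)\sqrt{e_\alpha(x)e_\alpha(y)}\Big).
$$

*Proof.* Pass from $0$ to $\alpha$ by raising the occupation numbers from $0$ to $\alpha_k$, one mode at a time. Every intermediate label $\beta$ satisfies $e_\beta\le e_\alpha$.

For the mode $k$, formula (5.1) gives
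$$
\mathcal L_Y(z)=\sum_{x\in Y}v_k(x)\big(z_2\gamma_k^{1/2}X_x-z_1\gamma_k^{-1/2}P_x\big).
$$
By the triangle and Cauchy–Schwarz inequalities,
$$
\|\mathcal L_Y(z)\psi_\beta\|\le|z|\,(\gamma_k+\gamma_k^{-1})^{1/2}\sum_{x\in Y}|v_k(x)|\sqrt{e_\alpha(x)} .
$$
Note that $2(\alpha_k+1)\le4(\alpha_k+\frac12)$. By Proposition 3.5, this step changes the entropy by at most $85F(\tau_k(Y))$, for either choice of $Y$, where
$$
\tau_k(Y)=2\Big[\big(\alpha_k+\tfrac12\big)\big(\gamma_k+\gamma_k^{-1}\big)\Big]^{1/2}\sum_{x\in Y}|v_k(x)|\sqrt{e_\alpha(x)} .
$$

Insert $1=\sum_yv_k(y)^2$, and use the side $Y=O_y$ in the term indexed by $y$. With $k$ running over the excited modes, we obtain
$$
|S_A(\psi_\alpha)-S_A(\psi_0)|\le85\sum_y\sum_kv_k(y)^2F(\tau_k(O_y))\le85\sum_yF\Big(\sum_kv_k(y)^2\tau_k(O_y)\Big).
$$
The last step is Jensen's inequality, which applies because $\sum_kv_k(y)^2\le1$ and $F(0)=0$.

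By (5.4),
$$
|v_k(y)|\Big[\big(\alpha_k+\tfrac12\big)\big(\gamma_k+\gamma_k^{-1}\big)\Big]^{1/2}\le\sqrt{e_\alpha(y)} .
$$
Consequently,
$$
v_k(y)^2\tau_k(O_y)\le2\sum_{x\in O_y}|v_k(x)v_k(y)|\sqrt{e_\alpha(x)e_\alpha(y)} .
$$
Every excited mode has $\gamma_k^2\in I$, so summing over $k$ finishes the proof. ∎

### 5.2. The ground state

The ground state area law is due to [NSS2]; see also [BSW]. We include a proof that requires no localization hypothesis. Its first half is the standard reduction used in those papers, and its second half is a classical killed random walk estimate.

**Lemma 5.2.** $\mathbb E\,S_A(\psi_0)\lesssim|\partial A|$.

*Proof.* By (5.1), the numbers $\nu_j^2$ in (2.7) are the eigenvalues of
$$
(h^{-1/2})_{AA}(h^{1/2})_{AA}=I-(h^{-1/2})_{AB}(h^{1/2})_{BA}.
$$
We use three standard facts:

- $g(\frac{\nu-1}2)\lesssim(\nu^2-1)^{1/2}$ for $\nu\ge1$;
- Weyl's inequality between the eigenvalues and the singular values $s_j$ of a matrix;
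- the bound $\sum_js_j(R)^{1/2}\le\sum_{x,y}|R(x,y)|^{1/2}$ for any matrix $R$.

Together with $\|h^{1/2}\|\lesssim1$, they give
$$
S_A(\psi_0)\lesssim\sum_{x\in A,\ y\in B}|h^{-1/2}(x,y)|^{1/2}.\tag{5.5}
$$

Let $G_t=(h+t^2)^{-1}$ and fix $y$. The function $f(x)=G_t(x,y)/G_t(y,y)$ satisfies $f(y)=1$ and
$$
f(x)=\frac1{\deg x+\kappa_x+t^2}\sum_{x'\sim x}f(x'),\qquad x\ne y .
$$
Thus $f(x)$ is the average, over the simple random walk in $\Lambda$ started at $x$, of the product of the factors $\deg w/(\deg w+\kappa_w+t^2)$ over all visits $w$ made before reaching $y$.

It follows that $0\le f(x)\le\pi(x,y)$, where $\pi(x,y)$ is the average of $\prod_w2d/(2d+\kappa_w)$, with the product taken over the *distinct* sites visited before $y$. There are at least $|x-y|$ such sites. By independence,
$$
\mathbb E\,\pi(x,y)\le\theta^{|x-y|},\qquad \theta:=\mathbb E\frac{2d}{2d+\kappa_x}<1 .
$$

Since $h^{-1/2}=\frac2\pi\int_0^\infty G_t\,dt$, (5.3) gives
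$$
|h^{-1/2}(x,y)|\le\pi(x,y)\,h^{-1/2}(y,y)\le\pi(x,y)\,\kappa_y^{-1/2}.
$$
The density of $\kappa_y$ is bounded, so $\mathbb E\kappa_y^{-1/2}<\infty$. By Cauchy–Schwarz, $\mathbb E|h^{-1/2}(x,y)|^{1/2}\lesssim\theta^{|x-y|/2}$. Finally, (5.5) and (5.2) yield
$$
\mathbb E\,S_A(\psi_0)\lesssim\sum_{y\in B}\theta^{r_y/4}\lesssim|\partial A| .\qquad∎
$$

### 5.3. Average over the disorder

In case (i), put $M=N+1$. By (5.3) and (5.4), we have $e_\alpha(x)\lesssim M/\kappa_x$ for all $\alpha$ with $\|\alpha\|_\infty\le N$.

In case (ii), put $M=T+1$. Under $p_T$, the mean of $\alpha_k$ is at most $(e^{2\gamma_k/T}-1)^{-1}\le T/(2\gamma_k)$. Hence (5.3) and (5.4) give
$$
\sum_\alpha p_T(\alpha)e_\alpha(x)\lesssim M/\kappa_x .
$$

Let $\mathcal D$ be the maximum of $|S_A(\psi_\alpha)-S_A(\psi_0)|$ in case (i), and its $p_T$-average in case (ii). Apply Proposition 5.1, using also the concavity of $F$ and Cauchy–Schwarz in case (ii). In both cases,
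$$
\mathcal D\le85\sum_yF(CMR_y),\qquad R_y:=\sum_{x\in O_y}q_I(x,y)(\kappa_x\kappa_y)^{-1/2}.
$$

We have $q_I\le1$ and $\mathbb E\kappa_x^{-2/3}<\infty$, and $\kappa_x,\kappa_y$ are independent for $x\in O_y$. Therefore, by (1.5),
$$
\mathbb E\,R_y^{2/3}\le\sum_{x\in O_y}\big(\mathbb E\,q_I(x,y)^{4/3}\big)^{1/2}\big(\mathbb E\,(\kappa_x\kappa_y)^{-2/3}\big)^{1/2}\lesssim\sum_{x\in O_y}e^{-\eta|x-y|/2}\lesssim e^{-\eta r_y/4}.
$$
Jensen's inequality for the logarithm, $M\ge1$ and (5.2) now give
$$
\mathbb E\,\mathcal D\le85\,|\partial A|\sum_{z\in\mathbb Z^d}\log\big(1+C'Me^{-\eta|z|/4}\big),
$$
with some constant $C'\ge1$.

Split this sum at $|z|=\frac4\eta\log(C'M)$. The inner part has $O(\log^d(M+1))$ terms, each of size $O(\log(M+1))$. In the outer part, $\log(1+u)\le u$ gives a contribution $O(\log^{d-1}(M+1))$. Thus
$$
\mathbb E\,\mathcal D\lesssim|\partial A|\log^{d+1}(M+1).
$$
Adding Lemma 5.2 proves Theorem 1.3. ∎

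## Appendix A. Necessity of the hypotheses

**The logarithmic moment.** Take $n=2$, $A=\{1\}$ and $H=\frac\pi4(X_1P_2-X_2P_1)$. The classical flow is orthogonal, so ${\rm Vol}_A\equiv1$. Let
$$
\psi(0)=\Big(\sum_{j\ge2}\sqrt{p_j}\,\varphi_{4^j}\Big)\otimes\varphi_0,\qquad p_j\propto j^{-2}.
$$
This state has a finite moment of $\log^a(2+\mathcal N_k)$ for every $a<1$.

At time $1$, the vector $\varphi_m\otimes\varphi_0$ has become $\sum_l\pm\sqrt{b_m(l)}\,\varphi_l\otimes\varphi_{m-l}$, where $b_m(l)=2^{-m}\binom ml\le m^{-1/2}$. Let each side measure which of the disjoint windows $J_j=[4^{j-1},3\cdot4^{j-1}]$, if any, contains its occupation number.

Only the component $m=4^j$ contributes to the outcome $(J_j,J_j)$. By Chebyshev's inequality, this outcome has probability at least $\frac34p_j$. The resulting state has Schmidt probabilities at most $\frac43\,2^{-j}$. By concavity of the entropy, local measurements do not increase the mean entanglement. Hence
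$$
S_A(\psi(1))\ge\sum_{j\ge2}\tfrac34p_j\log\big(\tfrac34\,2^j\big)=\infty .
$$

**The occupation bound.** Fix $\Lambda$, $\kappa$ and a mode $k$ with $p=\sum_{x\in A}v_k(x)^2\in(0,1)$. Let $\alpha_k=N$, and let all other occupation numbers vanish.

Dilating all sites by the same factor is a product unitary. After such a dilation, (5.1) takes the form $\mathcal M({\rm diag}(V,V))(\varphi_N\otimes\xi)$, where $\xi$ is a Gaussian vector of the other modes and does not depend on $N$. By Proposition 3.3, applied to those modes, replacing $\xi$ by $\Omega$ changes the entropy by at most $\Sigma(\xi)<\infty$.

The new state consists of $N$ quanta in the mode $v_k$ over a product vacuum. Its Schmidt probabilities are binomial with parameters $N$ and $p$. Thus $S_A(\psi_\alpha)=\frac12\log N+O(1)$ as $N\to\infty$.

## Appendix B. Rényi entropies

For $\epsilon\ge\frac12$ with $\epsilon\ne1$, let $S_A^{(\epsilon)}(\Psi)=(1-\epsilon)^{-1}\log{\rm Tr}({\rm Tr}_B\Psi)^\epsilon$. The following argument is the one Feichtinger [Fe] used for the minimality of his Segal algebra.

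**Proposition B.1.** *In the setting of (3.3), let $\varrho$ be a unit vector $u$ with*
$$
c(u):=(2\pi)^{-r}\int|\langle\Omega_z,u\rangle|\,dz<\infty .
$$
*Put $\Psi=\mathcal M(\mathbb A)(u\otimes\xi)$, and assume that $S_A^{(\epsilon)}(\Omega')$ is finite. Then*
$$
\big|S_A^{(\epsilon)}(\Psi)-S_A^{(\epsilon)}(\Omega')\big|\le\frac{2\epsilon}{|1-\epsilon|}\log c(u).
$$

*Proof.* By (2.2) and (2.5),
$$
\Psi=(2\pi)^{-r}\int\langle\Omega_z,u\rangle W(\iota z)\Omega'\,dz,\qquad \Omega'=(2\pi)^{-r}\int\langle W(z)u,\Omega\rangle W(\iota z)\Psi\,dz .
$$
Regard vectors as Hilbert–Schmidt operators between the two sides, and let $\|\cdot\|_{2\epsilon}$ be the Schatten norm. This norm is invariant under $W$, and $|\langle W(z)u,\Omega\rangle|=|\langle\Omega_{-z},u\rangle|$. By the triangle inequality, the ratio $\|\Psi\|_{2\epsilon}/\|\Omega'\|_{2\epsilon}$ lies between $c(u)^{-1}$ and $c(u)$. It remains to note that $S_A^{(\epsilon)}=\frac{2\epsilon}{1-\epsilon}\log\|\cdot\|_{2\epsilon}$. ∎

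Since $|\langle\Omega_z,\varphi_1\rangle|=2^{-1/2}|z|e^{-|z|^2/4}$, we have $c(\varphi_1)=\sqrt{2\pi}$. Rényi entropies decrease with their order. So for any positive definite $h$, any single excitation $\alpha$ and any $\epsilon\ge\frac12$,
$$
S_A^{(\epsilon)}(\psi_\alpha)\le S_A^{(1/2)}(\psi_0)+\log2\pi .
$$
The corresponding bound in [ASS3, Theorem 2.5] is $2S_A^{(1/2)}(\psi_0)+4\log|A|$.
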